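\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CHO}{\widetilde{\mathrm{CH}}_0}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
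\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aff}{Aff}

\title{Torsion zero cycles on exceptional homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an exceptional simple group of inner type over an arbitrary field,
and $X$ a variety of parabolic subgroups of $G$. We list all types of $G$,
types of $X$ and primes $p$ for which $\CH_0(X)$ can have $p$-torsion. In each
case we find the least index of the Tits algebra for which this happens.
\end{abstract}

\section{Introduction}

Let $G$ be a simple algebraic group of inner type over a field $k$, and $\Theta$
a nonempty set of vertices of its Dynkin diagram, numbered as in Bourbaki. We
write $X_\Theta(G)$ for the variety of parabolic subgroups of type $\Theta$, so
that $X_i(G)$ parametrizes maximal ones. The kernel $\CHO(X)$ of the degree map
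on such a variety is the torsion subgroup of $\CH_0(X)$. For $G$ of type $\E_6$
or $\E_7$, let $\ind G$ be the index of the Tits algebra of a minuscule
representation. For the other exceptional types put $\ind G=1$.

Petrov, Semenov and Zainoulline \cite{PSZ} proved that $\CHO(X_\Theta(G))=0$ if
$\ind G=1$ and either $G$ is of type $\mathrm F_4$ or $\E_6$, or $G$ is of type
$\E_7$ and $\Theta=\{7\}$. (We use this only in characteristic $0$.) Our aim is
to find exactly how far their theorem extends.

\begin{mainthm}
Let $G$ be an exceptional simple group of inner type over any field, and $p$ a
prime. Then $\CHO(X_\Theta(G))$ has no $p$-torsion, unless the type of $G$,
$\Theta$ and $p$ appear in a row of the following table and $\ind G\ge d$.
\[
\begin{array}{c|c|c|c|c}
\text{row}&\text{type}&\Theta&p&d\\ \hline
1&\E_6&\Theta\not\subset\{2,4\}&3&3\\
2&\E_6&\Theta\subset\{2,4\}&3&9\\
3&\E_7&\Theta\not\subset\{1,6,7\}&2&1\\
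4&\E_7&\Theta\subset\{1,6,7\}&2&2\\
5&\E_8&\text{arbitrary}&2&1\\
6&\E_8&\Theta\not\subset\{7,8\}&3&1
\end{array}
\]
Conversely, for every row and every $\Theta$ in that row there is a group $G$ of
that inner type over a field of characteristic $0$ such that $\ind G=d$ and
$\CHO(X_\Theta(G))$ contains an element of order $p$.
\end{mainthm}

So for trivial Tits algebras the degree map is always injective precisely in
types $\mathrm G_2$, $\mathrm F_4$, $\E_6$, and in type $\E_7$ with
$\Theta\subset\{1,6,7\}$. With no hypothesis on Tits algebras only $\mathrm G_2$
and $\mathrm F_4$ remain. In particular, injectivity fails for some twisted
Cayley planes. Groups of outer type are not treated here.

Injectivity was established for Severi--Brauer varieties by Panin \cite{Pa84},
for quadrics by Swan \cite{Sw} and Karpenko, and for involution varieties by
Merkurjev and Krashen (see \cite{Kr}). Chernousov and Merkurjev \cite{CM} gave a
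characteristic free method, which also covers the varieties of \cite{PSZ}.
Bounds for the torsion in type $\A$ were recently obtained in \cite{CH}.
Varieties with torsion are known for groups of classical type, by examples of
Vishik (see \cite{Kr}) and of \cite{CM}; the latter include a product of three
conics. We know of no earlier example of exceptional type.

On the positive side, the new cases are $\E_7/P_1$, $\E_6/P_2$ with a Tits
algebra of index $3$, and $\E_8/P_8$ at the prime $3$. The other vanishing
statements reduce to these or to known results, in particular to \cite{Ch} and
\cite{KM} for $\E_8$ at the prime $5$.

Most of our examples are twists by generic torsors under finite abelian
subgroups. The use of fixed points to study splitting fields of such twists is
due to Reichstein and Youssin \cite{RY}. We combine it with specialization in
Rost's cycle complexes \cite{Ro} in order to control rational equivalence.

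Section~2 contains preliminaries, and Section~3 proves the three new vanishing
results. Section~4 constructs an invariant of zero cycles, which produces
torsion in Sections~5 and~6. Row~2 needs a different invariant and is treated in
Section~7. Section~8 completes the proof.

\section{Zero cycles and splitting fields}

\begin{ntt}\label{classes}
Let $X$ be a projective homogeneous variety over $k$. If $X(K)\ne\emptyset$,
then $X_K$ is rational and $\CH_0(X_K)=\zz$. So a finite extension $K/k$ with
$X(K)\neq\emptyset$ defines a class $[K]\in\CH_0(X)$, the push-forward of any
$K$-point. These classes generate $\CH_0(X)$, and
\[
[K']=[K':K]\,[K]\ \ (K\subset K'),\qquad
[K:k]\,z=\deg(z)\,[K]\ \ (z\in\CH_0(X)).
\]
In particular, $[K:k]$ kills $\CHO(X)$. A field is \emph{prime-to-$p$ closed} if
all its finite extensions have $p$-power degree. By transfer, the $p$-primary
part of $\CHO(X)$ embeds into $\CHO(X_{k_p})$, where $k_p$ is a prime-to-$p$
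closure of $k$.

For a projective $k$-scheme $W$ we write $W\succ X$ if $X$ has a point over the
residue field of every point of $W$. Two smooth projective varieties are
\emph{$p$-equivalent} if each has a zero cycle of degree prime to $p$ over the
function field of the other.
\end{ntt}

\begin{lem}\label{compare}
{\rm(a)} If $W\succ X$, then $w\mapsto[k(w)]$ defines a degree preserving
homomorphism $\CH_0(W)\to\CH_0(X)$.

{\rm(b)} If $N$ is $p$-equivalent to $X$, then $\CHO(X)\otimes\zz_{(p)}$ embeds
into $\CHO(N)\otimes\zz_{(p)}$.
\end{lem}

\begin{proof}
(a) holds because the normalization of every curve in $W$ maps to $X$. In (b) we
have rational correspondences from $X$ to $N$ and back, which act on $\CH_0$
(see the appendix on rational correspondences in \cite{KM}). As
$\CH_0(X_{k(X)})=\zz$, their composite is a prime-to-$p$ multiple of the identity.
\end{proof}

\begin{ntt}\label{tits}
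The variety $X_\Theta(G)$ has a rational point if and only if $\Theta$ is circled
in the Tits index. For isotropic nonsplit groups of inner type, the possible sets
of circled vertices are as follows \cite{Ti66}:
\[
\begin{array}{ll}
\E_6:&\{1,6\},\ \{2,4\};\\
\E_7:&\{1\},\ \{7\},\ \{1,6,7\},\ \{6\},\ \{1,6\},\ \{1,3,4,6\};\\
\E_8:&\{1\},\ \{8\},\ \{1,8\},\ \{7,8\},\ \{1,6,7,8\}.
\end{array}
\]
The last three sets for $\E_7$ require $\ind G=2$, since the anisotropic kernel
then has a factor of type $\A_1$ given by the Tits algebra.
\end{ntt}

Until Section~8 all fields have characteristic $0$.

\begin{ntt}\label{codes}
For $p=2,3$ the split group of type $\E_8$ has a subgroup of maximal rank
$\SL_p^I/\cC$, where $\cC\subset\ff_p^I\simeq\mu_p^I$. For $p=3$ we have
$I=\{1,2,3,4\}$, and $\cC$ is spanned by $(1,0,1,1)$ and $(0,1,1,-1)$. For $p=2$
we have $I=\ff_2^3$, and $\cC$ consists of the affine functions.

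In the latter case let $\pm\alpha_v$, $v\in I$, be the roots of the factors. The
other roots are $\frac12\sum_{v\in\pi}\pm\alpha_v$, where $\pi\subset I$ is an
affine plane. We identify roots and coroots. The cocharacters are the vectors
$\sum m_v\alpha_v$ with $2m_v\in\zz$ and $(2m_v\bmod2)\in\cC$; the norm of such a
vector is $2\sum m_v^2$. The vectors of norm $2$, $4$, $6$ form the Weyl orbits
of $\omega_8$, $\omega_1$, $\omega_7$ respectively.
\end{ntt}

\begin{ntt}\label{centr}
Let $G$ be of type $\E_8$, and let $\SL_1(A)\subset G$ be a subsystem subgroup
with $\deg A=2$ or $3$. Its connected centralizer $G'$ has type $\E_7$ or $\E_6$.
The Lie algebra $\g$ of $G$ has an irreducible summand $2\otimes56$ or
$3\otimes27$. It is defined over $k$, being an eigenspace of the center of
$\SL_1(A)$. Hence $G'$ is of inner type and its Tits algebra has class $\pm[A]$.
\end{ntt}

\begin{ntt}\label{model}
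The split simply connected group of type $\E_6$ is the stabilizer of the form
$\det x+\det y+\det z-\mathrm{tr}(xyz)$ on $V=M_3\oplus M_3\oplus M_3$. It
contains the cyclic shift $\tau$ and the subsystem subgroup $\SL_3^3/\mu_3$,
which acts by $(g_1xg_2^{-1},g_2yg_3^{-1},g_3zg_1^{-1})$. The space $V$ is an
Albert algebra with unit $(1,0,0)$, and the stabilizer of the unit acts by
automorphisms.
\end{ntt}

\section{Varieties of root lines}

This section is devoted to the following result.

\begin{thm}\label{pos}
Let $k$ be prime-to-$p$ closed. Then $\CHO(X)=0$ in the following cases:
\begin{enumerate}
\item[\rm(i)] $p=2$, $G$ is of type $\E_7$, $\ind G=1$ and $X=X_1(G)$;
\item[\rm(ii)] $p=3$, $G$ is of type $\E_6$, $\ind G\le3$ and $X=X_2(G)$;
\item[\rm(iii)] $p=3$, $G$ is of type $\E_8$ and $X=X_8(G)$.
\end{enumerate}
\end{thm}

\begin{ntt}
We may assume that $G$ is simply connected and $X(k)=\emptyset$. In each case
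$X\subset\mathbb P(\g)$ is the variety of root lines, of dimension $33$, $21$,
$57$ respectively. Let $W$ be the variety of subsystem subgroups of type
$\A_{p-1}$. It is homogeneous, of dimension $64$, $54$, $162$ respectively.

For $H\in W$ the root lines of $H$ form a subvariety $X_H\subset X$, isomorphic
to the variety of Borel subgroups of $H$. If $H\in W(k)$, then $H=\SL_1(A)$ for
a division algebra $A$ of degree $p$. By Panin's theorem and
Lemma~\ref{compare}, $\CH_0(X_H)$ is generated by one class of degree $p$. Let
$c(H)$ be its image in $\CH_0(X)$. Then $[K]\in\zz\,c(H)$ whenever $K$ splits $A$.
\end{ntt}

\begin{lem}\label{degp}
If $[E:k]=p$ and $X(E)\ne\emptyset$, then $[E]=c(H)$ for some $H\in W(k)$.
\end{lem}

\begin{proof}
A general $p$-tuple of root lines generates $\mathfrak{sl}_p$. So the projection
\[
\{(H,x_1,\dots,x_p)\mid H\in W,\ x_i\in X_H\}\longrightarrow X^p
\]
is generically injective. Both sides have the same dimension ($66$, $63$ or
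$171$). Therefore a general $p$-tuple of points of $X$ generates the Lie algebra
of some $H\in W$. The variety $R_{E/k}(X_E)$ is rational, so there is an
$E$-point of $X$ whose conjugates form a general tuple. The resulting $H$ is
defined over $k$ and split by $E$.
\end{proof}

\begin{ntt}
It suffices to prove, for all $k$ and $G$ as above, that
\begin{equation}\label{goal}
W(k)\ne\emptyset\ \text{ and }\ c(H)\text{ does not depend on }H\in W(k).
\end{equation}
Indeed, choose $E$ as in Lemma~\ref{degp}, and let $K/k$ be finite with
$X(K)\ne\emptyset$. It is a tower of cyclic extensions of degree $p$. Let
$K_1/K_0$ be the step at which $X$ acquires a point. Applying \eqref{goal} and
Lemma~\ref{degp} over $K_0$, we get $[K_1]=[EK_0]$. Thus $[K]\in\zz\,[E]$.
\end{ntt}

\begin{ntt}\label{tori}
Let $S\subset G$ be a maximal torus. A regular element of its Lie algebra gives a
vector field on $X$ whose zero scheme is the \'etale scheme of root lines of $S$.
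The class of this scheme is the top Chern class of $X$, so it is independent
of $S$.

In cases (i) and (iii) its degree is $pm$ with $m=63$ or $80$, prime to $p$.
Hence $X$ has a point of degree $p$, so $W(k)\neq\emptyset$ and $p\,\CHO(X)=0$.
To prove \eqref{goal} in these cases it is enough to find, for each $H$, a torus
$S$ such that $[K]\in\zz\,c(H)$ for the field of definition $K$ of every root.
Then the top Chern class equals $m\,c(H)$ for every $H$.
\end{ntt}

\begin{ntt}
\emph{Case} (i). Let $H=\SL_1(Q)$. Its connected centralizer has type $\D_6$.
The $56$-dimensional representation is defined over $k$ and decomposes as
$(2\otimes12)\oplus32$. So the centralizer is the spinor group of a
skew-hermitian form $\langle q_1,\dots,q_6\rangle$ over $Q$. This diagonalization
and a maximal torus of $H$ give a maximal torus $S$ of $G$. It is isogenous to a
product of seven norm one tori of quadratic subfields of $Q$. Every field over
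which $S$ has a nonzero character therefore splits $Q$, and \ref{tori} applies.
\end{ntt}

\begin{ntt}
\emph{Case} (ii). Since $\ind G\le3$, the representation $V^{\oplus3}$ descends
to a representation $U$ over $k$. We claim that the projection
\[
\{(H,u)\mid H\in W,\ u\in U^H\}\longrightarrow U
\]
is birational. Work over $\bar k$ and let $H$ be the third factor $\SL_3$ in
\ref{model}. Then $V^H=M_3$, so both sides have dimension $81$.

Scalars and the other two factors move a general triple in $M_3$ to a triple
$(1,a,b)$ with $a$ regular diagonal and $b$ general. This triple generates the
Jordan algebra $M_3$. Indeed, $a$ yields the diagonal idempotents, hence the
elements $b_{ij}e_{ij}+b_{ji}e_{ji}$, and these span the off-diagonal part
together with their products. So any $H'\in W$ fixing the triple fixes $V^H$
pointwise. The connected pointwise stabilizer of $V^H$ is $H$, whence $H'=H$.
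This proves the claim.

Thus $W$ is stably rational and has a $k$-point, and
$\CH_0(X)=\CH_0(X_{k(W)})$. The top Chern class of $X_H$ for the generic $H$
therefore defines an element of $\CH_0(X)$. By specialization
\cite[\S20.3]{Fu}, this element equals $2c(H)$ for every $H\in W(k)$. As
$3\,\CHO(X)=0$, we obtain \eqref{goal}.
\end{ntt}

\begin{ntt}
\emph{Case} (iii). Let $H_0\in W(k)$. By \ref{centr}, case (ii) applies to its
connected centralizer, which therefore contains some $H_1\in W(k)$. The
connected centralizer of $H_0H_1$ is a product $H_2H_3$ with $H_i\in W$. Both
factors are defined over $k$, since $k$ has no quadratic extensions. Any two of
the four groups centralize a third one, so all $c(H_i)$ are equal by case (ii).

Take a maximal torus $S\subset H_0H_1H_2H_3$. Over the field of definition of a
root some $H_i$ is isotropic, hence split. Now \ref{tori} completes the proof of
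Theorem~\ref{pos}.
\end{ntt}

\section{Zero cycles and fixed points}

\begin{ntt}\label{setup}
Assume that $\mu_p\subset k$ and that $\Gamma=\mu_p^n$ acts on a smooth
projective $k$-variety $Y$. Put $F=k(x_1,\dots,x_n)$ and
$F'=k(\pi_1,\dots,\pi_n)$, where $\pi_i^p=x_i$. Let $X$ be the twist of $Y_F$ by
the $\Gamma$-torsor $F'/F$. It contains $(Y^\Gamma)_F$.

A \emph{test curve} is an equivariant morphism $\nu\colon D\to Y$, where $D$ is
an irreducible smooth projective curve on which $\Gamma$ acts with kernel $H$ of
index $p$. Then $\nu(D)\subset Y^H$. Put $C=D/\Gamma$ and write
$k(D)=k(C)(\xi^{1/p})$. A point $c\in C$ with $p\nmid v_c(\xi)$ is ramified, and
we identify it with the point of $D^\Gamma$ above it. Set
\[
\partial(D)=\sum_{p\,\nmid\, v_c(\xi)}v_c(\xi)\,\nu_*[c]\in\CH_0(Y^\Gamma)/p .
\]
Let $\Lambda$ be the quotient of $\CH_0(Y^\Gamma)/p$ by all the elements
$\partial(D)$.
\end{ntt}

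\begin{prop}\label{Psi}
There is a homomorphism $\Psi\colon\CH_0(X)\to\Lambda$ with the following
properties.
\begin{enumerate}
\item[\rm(a)] $\Psi(z_F)=z$ for every zero cycle $z$ on $Y^\Gamma$.
\item[\rm(b)] If the orbit of $y\in Y(k)$ has $p$ elements, then its twist is a
point of degree $p$ on $X$ whose class is killed by $\Psi$.
\end{enumerate}
\end{prop}

\begin{proof}
For $K\supset k$ let $C_0(K)$ be the group of zero cycles on $Y_K$. Put
$C_1(K)=\bigoplus K(y)^*$, the sum over the points of dimension one.
Multiplication by $\{\pi\}$, followed by the boundary map at $\pi=0$, gives maps
$s_\pi\colon C_i(K(\pi))\to C_i(K)$ which commute with $\dv$ up to sign
\cite[\S\S3--4]{Ro}. On $C_0$ this is the usual specialization. On $C_1$ it is
given by norms of tame symbols of $\{\pi,f\}$. If $\pi$ or $f$ is multiplied by
an element of $\mu_p$, these norms change by elements of $\mu_p$. Hence
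$s=s_{\pi_1}\cdots s_{\pi_n}$ is $\Gamma$-equivariant on $C_0$ and on
$\bar C_1=\bigoplus K(y)^*/\mu_p$, where $\Gamma$ acts diagonally on $Y_{F'}$.

For a zero cycle $z$ on $X$, let $\Psi(z)$ be the class of the part of
$s(z_{F'})$ supported on $Y^\Gamma$. Properties (a) and (b) are clear. It
remains to show that $\Psi(z)=0$ if $z$ is rationally trivial.

In that case $s(z_{F'})$ is the divisor of a $\Gamma$-invariant element of
$\bar C_1(k)$. So it is a sum of cycles $\nu_*\dv(f)$, where $\nu\colon D\to Y$
is the normalization of a $\Gamma$-orbit of curves, and $f^p$ is a function on
$C=D/\Gamma$. Let $H$ be the kernel of the action on $D$. For $c\in C$, let
$J_c$ be the inertia group and $O_c\subset D$ the reduced fiber. Then $J_c/H$ is
cyclic, $O_c$ is a $\Gamma/J_c$-torsor over $c$, and $\dv(f)$ is an integral
combination of the $O_c$.

If $\nu(O_c)$ meets $Y^\Gamma$, then $\nu|_{O_c}$ factors through $c$, and
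$\nu_*[O_c]$ is divisible by $[\Gamma:J_c]$. So only points with $J_c=\Gamma$
contribute to $\Psi(z)$. If $H=\Gamma$, the cycle $\nu_*\dv(f)$ is rationally
trivial on $Y^\Gamma$. If $H\ne\Gamma$ and some $J_c$ equals $\Gamma$, then $D$
is a test curve. By Kummer theory $f^p\in\xi^jk(C)^{*p}$ for some $j$, and the
contribution is $j\,\partial(D)$.
\end{proof}

\begin{cor}\label{crit}
Let $p=2$, let $k$ be prime-to-$2$ closed, and let $Y^\Gamma(k)=\emptyset$.
Assume the following for each subgroup $H$ of index $2$ and each connected
component $Z$ of $Y^H$ which contains a point of degree $2$ of $Y^\Gamma$:
no twist of $Z$ by a $\Gamma/H$-torsor over $k$ has a $k$-point.

Then a point of degree $2$ of $Y^\Gamma$ and a point as in
{\rm\ref{Psi}(b)} have different classes in $\CH_0(X)$.
\end{cor}

\begin{proof}
It suffices to show that $\frac12\deg\colon\CH_0(Y^\Gamma)\to\zz/2$ kills each
$\partial(D)$. This is clear if no ramified point of $C$ has degree $2$.
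Otherwise $\nu(D)$ lies in a component $Z$ as above. A $k$-point of $C$ would be
unramified, and its fiber would give a $k$-point on a twist of $Z$. So all points
of $C$ have even degree. The terms of $\dv(\xi)$ omitted from $\partial(D)$ then
have degrees divisible by $4$, and $\deg\dv(\xi)=0$ gives the claim.
\end{proof}

\section{Types $\E_7$ and $\E_8$ with $\Theta\subset\{1,6,7,8\}$}

We use Corollary~\ref{crit} to prove

\begin{thm}\label{small}
For each $\Theta\subset\{1,6,7,8\}$ there is a group $G$ of type $\E_8$ such that
$\CHO(X_\Theta(G))$ has an element of order $2$. For each $\Theta\subset\{1,6,7\}$
the same holds for some group $G'$ of type $\E_7$ with $\ind G'=2$.
\end{thm}

\begin{ntt}\label{comp}
We shall choose a group $G_0$ of type $\E_8$ over $k$ and a subgroup
$\Gamma\subset G_0(k)$, and take $Y=X_i(G_0)$. Then $X=X_i(G)$, where $G$ is the
twist of $G_0$ over $F$.

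For $H\subset\Gamma$ let $C_H$ be its connected centralizer. A geometric point of
$Y^H$ is a parabolic subgroup $P\supset H$. As $H$ lies in a Levi subgroup, $P$
is defined by a cocharacter $\mu$ of $C_H$ conjugate to $\omega_i$. The tangent
space of $Y^H$ at $P$ is $\g^H/\mathfrak p^H$. Hence the component of $Y^H$
through $P$ is the variety of parabolic subgroups of $C_H$ of type $\mu$.

The group $G'$ will be a centralizer as in \ref{centr}. Its cocharacters
$\omega_1$, $\omega_6$, $2\omega_7$ have norms $2$, $4$, $6$, so
\begin{equation}\label{maps}
X_1(G')\succ X_8(G),\qquad X_6(G')\succ X_1(G),\qquad X_7(G')\succ X_7(G).
\end{equation}
\end{ntt}

\begin{ntt}\label{ex8}
\emph{The case $i=8$.} Let $k=\mathbb R$. Two commuting subgroups $\Spin_8$ and
$\Spin_8'$ of the split group give a decomposition
\[
\g=\so_8\oplus\so'_8\oplus\textstyle\bigoplus_{j=1}^3V_j\otimes V'_j,
\qquad \dim V_j=\dim V_j'=8 .
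\]
Let $G_0$ be the twist by the division octonion algebra $\oo$, through
$\mathrm G_2\subset\Spin_8$. Then each $V_j$ is the definite quadratic space $\oo$.

Let $\mu_2^3\subset\mathrm G_2\subset\Spin_8'$ define the Cayley--Dickson grading
of the split octonion algebra $(1,1,1)$. Let $\Gamma\simeq\mu_2^5$ be its product
with the center of $\Spin'_8$. Each $V'_j$ is the regular representation of
$\mu_2^3$. So $\so_8'=\Lambda^2V_1'$ has no invariants, and $\bigoplus V_j'$
contains once each character of $\Gamma$ which is nontrivial on the center. Thus
$C_\Gamma=\Spin(\oo)$, and the cocharacters $\mu$ for $\Gamma$ in \ref{comp} are
its coroots. Hence $Y^\Gamma$ is the variety of totally isotropic planes in
$\oo$, which has no real points.

Let $H=\ker\chi$ have index $2$, and let $Z\supset Y^\Gamma$ be the component of
$Y^H$. We have $\g^H=\so(\oo)\oplus\g_\chi$. If $\chi$ is trivial on the center,
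then $\g_\chi\subset\so'_8$ commutes with $\mu$, so $Z=Y^\Gamma$. Otherwise
$\g_\chi\simeq V_j$, and both $\g^H$ and its twist have the form
$\so(V_j\perp\langle\pm1\rangle)$. Then $Z$ and its twist are varieties of
totally isotropic planes in forms of Witt index at most $1$. So
Corollary~\ref{crit} applies.

The kernel of the first coordinate of $\Gamma$ lies in a split maximal torus of
$\Spin_8'$, so it fixes a real root line. We conclude that
$[F(\sqrt{-1})]\ne[F(\sqrt{x_1})]$ in $\CH_0(X_8(G))$.

The twist of $\Spin'_8$ in $G$ is the spinor group of the octonion algebra
$(x_1,x_2,x_3)$. It contains four commuting subsystem subgroups $\SL_1(Q)$, where
$Q=(x_1,x_2)$. Let $G'$ be the connected centralizer of one of them. It contains
the other three and $\Spin(\oo)$, so $X_1(G')$ has points over both quadratic
fields. By \eqref{maps} and Lemma~\ref{compare}, their classes differ. This
settles $\Theta=\{8\}$ for $\E_8$ and $\Theta=\{1\}$ for $\E_7$.
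\end{ntt}

\begin{ntt}\label{ex17}
\emph{The cases $i=1$ and $i=7$.} Let $k$ be a prime-to-$2$ closure of
$\mathbb Q$, and $B$ the division algebra $(-1,-1)$. For $v=(v_1,v_2,v_3)\in I$
put $B_v=M_2(k)$ if $v_1=0$ and $B_v=B$ if $v_1=1$. Put
\[
a_v=-2^{v_2}3^{v_3}\ \text{ if } i=1,\qquad a_v=-2^{v_2}\ \text{ if } i=7 .
\]
The group $\mathrm{PGL}_2$ maps to $\SL_2^I/\cC$ diagonally along the plane
$v_1=1$. Twisting by $B$ gives a group $G_0$ containing
$R=\prod\SL_1(B_v)/\cC$. Let $\Gamma_0\simeq\mu_2^4$ be the center of $R$.

Each $-a_v$ is a sum of three squares, so there are pure quaternions
$\theta_v\in B_v$ with $\theta_v^2=a_v$. Put $\theta=(\theta_v/\sqrt{-a_v})_v$.
Its square lies in $\cC$, and its Galois conjugates differ from it by elements
of $\cC$. So $\theta$ is an involution in $R(k)$.

Take $\Gamma=\Gamma_0\times\langle\theta\rangle$ and $F=k(x_1,\dots,x_4,t)$, where
$t$ corresponds to $\theta$. The twist of $R$ in $G$ is $\prod\SL_1(Q_v)/\cC$,
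with $[Q_v]=[B_v]+(a_v,t)$. Each $Q_v$ is a division algebra over $k(t)$.
\end{ntt}

\begin{lem}\label{ineq}
In both cases $[F(\sqrt{-1})]\ne[F(\sqrt t)]$ in $\CH_0(X_i(G))$.
\end{lem}

\begin{proof}
We have $C_{\Gamma_0}=R$, so $C_\Gamma$ is a maximal torus. The geometric points
of $Y^\Gamma$ are its cocharacters $\mu=\sum m_v\alpha_v$ of norm $4$ (if $i=1$)
or $6$ (if $i=7$). The Galois group acts on $\alpha_v$ by the character of
$k(\sqrt{a_v})$. So $Y^\Gamma(k)=\emptyset$, and $\mu$ has degree $2$ if and only
if $a_v$ is constant on its support. There are such points with residue field
$k(\sqrt{-1})$. The split factors of $R$ provide a $k$-point of $Y^{\Gamma_0}$,
whose twisted orbit has residue field $F(\sqrt t)$. It remains to check the
hypothesis of Corollary~\ref{crit}.

Let $\mu$ have degree $2$. If $i=1$, then $\mu=\pm\alpha_v\pm\alpha_w$ with
$v-w=(1,0,0)$. If $i=7$, its support consists of at least three points of a plane
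$v_2=\mathrm{const}$. In both cases the support contains points $v,w$ with
$[Q_v]+[Q_w]=[B]$.

Let $Z$ be the component of $Y^H$ through $\mu$, and suppose that its twist by
$c\in k^*$ has a $k$-point. Then the corresponding subvariety of $X$ has a point
over $E=F(\sqrt{cu})$, where $u\ne1$ is the squarefree monomial in
$x_1,\dots,x_4,t$ defined by $H$. The field $E$ is purely transcendental over
$k$, so it does not split $B$. Let $M\subset G$ be the twist of
$C_{H\cap\Gamma_0}$. By \ref{comp}, $M_E$ has a parabolic subgroup of type $\mu$.

If $H=\Gamma_0$, this means that $E$ splits $Q_v$ and $Q_w$, a contradiction.
If $H\ne\Gamma_0$, then $E$ is purely transcendental over $k(t)$ and splits none
of the eight quaternion algebras. By \ref{codes}, $M$ has type $8\A_1$, or type
$\D_4+4\A_1$ with the factor $\D_4$ supported on a plane. Its factors of type
$\A_1$ are anisotropic over $E$, so $\mu$ must lie in a factor $\D_4$.

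The weight $\omega=(\alpha_v+\alpha_w)/2$ of this factor is minuscule, with Tits
algebra $[Q_v]+[Q_w]=[B]$. If $i=1$, then $\mu$ is conjugate to $2\omega$ in
$\D_4$. If $i=7$, then $\mu$, like every vector of norm $6$ in the lattice
$\D_4$, is conjugate to the sum of the three minuscule fundamental weights. In
both cases a parabolic subgroup of type $\mu$ stabilizes a line in the
representation with extreme weight $\omega$. So $E$ splits $B$, again a
contradiction.
\end{proof}

\begin{ntt}
The field $F(\sqrt{-1})$ splits the $Q_v$ with $a_v=-1$, and $F(\sqrt t)$ splits
the $Q_v$ with $v_1=0$. Let $G'$ be the connected centralizer of $\SL_1(Q_o)$,
where $o=(1,1,1)$ if $i=1$ and $o=0$ if $i=7$.

If $i=1$, then over both fields $G'$ has two commuting split subsystem subgroups
of type $\A_1$, hence cocharacters of norms $2$ and $4$. So $X_{1,6}(G')$ and
$X_{1,8}(G)$ have points over both fields. Lemmas \ref{ineq} and \ref{compare}
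together with \eqref{maps} settle $\Theta=\{6\},\{1,6\}$ for $\E_7$ and
$\Theta=\{1\},\{1,8\}$ for $\E_8$.

If $i=7$, each field splits the four algebras on a plane $\{0,u,v,w\}$. Over it,
$G$ has split rank at least $4$. Also $G'$ has the cocharacters $\alpha_u$,
$\alpha_u+\alpha_v$ and $\alpha_u+\alpha_v+\alpha_w$. The last one is conjugate
to $2\omega_7$, as its half is a weight of the $56$-dimensional representation.
So $X_{1,6,7,8}(G)$ and $X_{1,6,7}(G')$ have points over both fields. By
\ref{tits} and \eqref{maps}, each remaining variety $W$ satisfies
$W\succ X_7(G)$. This proves Theorem~\ref{small}.
\end{ntt}

\section{Varieties of Borel subgroups}

\begin{thm}\label{borel}
There are groups whose varieties of Borel subgroups have $p$-torsion in $\CH_0$
in the following cases: for $p=2$, type $\E_8$ and type $\E_7$ with index $1$;
for $p=3$, type $\E_8$ and inner type $\E_6$ with index $3$.
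\end{thm}

Let $(p,n)$ be $(2,3)$ or $(3,2)$. We first find torsion on a product of $n$
Severi--Brauer varieties, and then show that it survives on the variety of Borel
subgroups. For $p=2$ the first step is a variant of the example in \cite{CM}.
The underlying phenomenon for norm groups goes back to \cite{STW} and \cite{Tg}.
We prove the form that we need. All symbols below have degree $p$.

\begin{lem}\label{norms}
There are a field $k_0$ containing the rational function field
$\mathbb C(a_1,\dots,a_n)$, in which the $a_i$ remain independent modulo $p$-th
powers, and an element $c\in k_0^*$ such that
\begin{enumerate}
\item[\rm(a)] $(a_n,c)=\sum_{i<n}(a_i,c_i)$ for some $c_i\in k_0^*$;
\item[\rm(b)] $c$ is not a product of norms from the fields $k_0(a^{1/p})$ with
$a\in a_n\langle a_1,\dots,a_{n-1}\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L_1=\mathbb C(a_1^{1/p},\dots,a_n^{1/p})$. Its Galois group over
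$\mathbb C(a_1,\dots,a_n)$ is $\Sigma=\Sigma'\times\ff_p$, where
$\Sigma'=\ff_p^{n-1}$. Put $\sigma=(0,1)$. Consider the Laurent polynomial ring
\[
R=L_1\bigl[c^{\pm1},z_g^{\pm1}\mid g\in\Sigma\bigr]\big/
\bigl(c-\textstyle\prod_{j}z_{(x,j)}\mid x\in\Sigma'\bigr).
\]
The group $\Sigma$ acts on $R$, translating the indices. Let $L$ be the fraction
field of $R$, and $k_0=L^\Sigma$. Since $c$ is a norm for $L/L^\sigma$, the
symbol $(a_n,c)$ is split by $L^\sigma$. This gives (a): for $p=3$ the extension
$L^\sigma/k_0$ is cyclic, and for $p=2$ we use Albert's theorem on algebras of
exponent $2$ split by a biquadratic extension.

For each map $f\colon\Sigma'\to\ff_p$ let $v_f$ be the monomial valuation with
$v_f(z_g)=1$ for $g$ in the graph of $f$, and $v_f(z_g)=0$ otherwise. Then
$v_f(c)=1$. Define homomorphisms $L^*\to\ff_p$ by
\[
d(w)=\sum_fv_f(w),\qquad \phi(w)=\sum_ff(0)\,v_f(w).
\]
Both vanish on $R^*$, because $|\Sigma'|\ge3$. Moreover, $d$ is
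$\Sigma$-invariant and $\phi(\sigma w)-\phi(w)=d(w)$. Hence $d(P)=0$ for each
prime element $P\in R$ which generates a $\sigma$-stable ideal.

The fields in (b) are the fields $L^H$, where $H$ is a complement to
$\langle\sigma\rangle$. Suppose that $c=\prod_H\prod_j\sigma^jw_H$ with
$w_H\in L^H$, and fix $H$. Let $v$ be a discrete valuation with stabilizer $H$.
Every other complement permutes the $p$ valuations $v\circ\sigma^j$
transitively. Therefore
\begin{equation}\label{val}
v(c)\equiv\textstyle\sum_jv(\sigma^jw_H)\pmod p .
\end{equation}
The $v_f$ fixed by $H$ are those for which the graph of $f$ is a coset of $H$.
The other $v_f$ form $H$-orbits of size divisible by $p$. So \eqref{val} gives
$d(w_H)=1$.

On the other hand, $d(w_H)=\sum_P\ord_P(w_H)\,d(P)$. A nontrivial $H$-orbit of
primes contributes $0$, and so does a $\Sigma$-stable prime. By \eqref{val}, the
$\Sigma$-orbit of a prime with stabilizer $H$ contributes $\ord_P(c)\,d(P)=0$.
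Thus $d(w_H)=0$, a contradiction.
\end{proof}

Put $k=k_0((t))$, $E=k(t^{1/p})$, $A_i=(a_i,t)$ and $Z=\prod_{i\le n}\SB(A_i)$.
Recall that, for an algebra $A$ of prime degree, $[A]\cup(\xi)=0$ if and only if
$\xi$ is a reduced norm \cite[Theorem~12.2]{MS}.

\begin{lem}\label{base}
$\CHO(Z)\ne0$.
\end{lem}

\begin{proof}
Let $A=A_n$ and let $S$ be the surface $\prod_{i<n}\SB(A_i)$. Consider the
localization spectral sequence for coherent $A\otimes\mathcal O_S$-modules,
\[
E_1^{i,j}=\bigoplus_{y\in S^{(i)}}K_{-i-j}(A_{k(y)})\Longrightarrow K_{-i-j}(S,A).
\]
As $\dim S=2$, it yields an exact sequence
\[
K_1(S,A)\longrightarrow E_2^{0,-1}\longrightarrow E_2^{2,-2}
\longrightarrow K_0(S,A).
\]
We identify $K_0(A_K)$ with $\ind(A_K)\zz$. The differentials from $K_1$ to $K_0$
are then given by $\dv\circ\Nrd$.

By \ref{norms}(a), the class $[A]\cup(c)=\sum_{i<n}[A_i]\cup(c_i)$ vanishes over
$k(S)$. So the constant $c$ is the reduced norm of an element of $E_2^{0,-1}$.
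By Quillen's theorem with coefficients \cite{Pa94}, $K_1(S,A)$ is the sum of the
groups $K_1$ of the algebras $(a,t)$, with $a$ as in \ref{norms}(b). Restriction
to the generic point respects reduced norms. The leading coefficient of a
reduced norm from $(a,t)$ is a norm from $k_0(a^{1/p})$. So, by \ref{norms}(b),
our element does not come from $K_1(S,A)$.

Its image in $E_2^{2,-2}$ is therefore nonzero. It has degree $0$, as it vanishes
in $K_0(S,A)$. Finally, norms from splitting fields are reduced norms, so
push-forward along $Z\to S$ gives a degree preserving surjection
$\CH_0(Z)\to E_2^{2,-2}$.
\end{proof}

\begin{ntt}
We now construct the group, in the notation of \ref{codes}. Choose
$\gamma_1,\dots,\gamma_n\in\cC$ and $e_1,\dots,e_n,o\in I$ with
$\gamma_i(e_j)=\delta_{ij}$ as follows. For $p=2$ take the coordinate functions,
the standard basis and $o=0$. For $p=3$ take the two given generators, $e_j=j$
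and $o=4$.

Let $\mathbf i,\mathbf j\in\SL_p(\mathbb C)$ be standard generators of $M_p$ as a
symbol algebra. Put $\sigma_i=(\mathbf i^{\gamma_i(v)})_{v\in I}$. Let $\sigma_0$
have all components equal to $\mathbf j$, except that for $p=2$ its component at
$o$ is $1$. Modulo $\cC$ these elements commute, $\sigma_0^{p^2}=1$, and
$\sigma_i^p=1$ for $i\ge1$. Twist the split group by the torsor
$(t,a_1,\dots,a_n)$ under $\mu_{p^2}\times\mu_p^n$. We obtain a group $G_0$ of
type $\E_8$ containing
\[
R=\textstyle\prod_{v\in I}\SL_1(B_v)/\cC,\qquad
[B_v]=\pm\sum_i\gamma_i(v)[A_i].
\]
Every field splitting the $A_i$ splits $R$ and $G_0$.

The Rost invariant $r(G_0)$ comes from a class over $\mathbb C(t,a_1,\dots,a_n)$
which is unramified on $\mathbb G_m^{n+1}$ and is killed by adjoining $t^{1/p}$.
An unramified class modulo $p$ on a split torus over $\mathbb C$ is a combination
of cup products of distinct coordinates. So $r(G_0)$ is a combination of the
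symbols $(t,a_i,a_j)$, and lies in $\sum[A_i]\cup k^*$.

Let $\Gamma\simeq\mu_p^n$ be the product of the centers of the groups
$\SL_1(B_{e_i})$. These subgroups have Dynkin index $1$. Hence twisting by
$\xi=(\xi_i)\in H^1(K,\Gamma)$ adds $\sum\pm[A_i]\cup(\xi_i)$ to the Rost
invariant (see \cite[Part~2, \S\S9, 11]{GMS} and \cite[Lemme~7]{Gi}). We absorb
the signs into the identification $\Gamma\simeq\mu_p^n$. Replacing $G_0$ by such
a twist over $k$, which does not change $R$, we may assume that
\begin{equation}\label{rost}
r({}_\xi G_0)=\textstyle\sum_i[A_i]\cup(\xi_i)
\quad\text{for all }K/k\text{ and }\xi\in H^1(K,\Gamma).
\end{equation}
\end{ntt}

\begin{ntt}\label{fix}
Let $Y$ be the variety of Borel subgroups of $G_0$. As in \ref{setup}, we get the
variety $X$ of Borel subgroups of a group $G\supset R_F$ over $F$. For
$h\in\Gamma\simeq\ff_p^n$ put $[A_h]=\sum h_i[A_i]$. This class is split by $E$.

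Suppose that $H\subset\Gamma$ and that ${}_\xi(Y^H)$ has a $K$-point. Then
\begin{equation}\label{split}
\textstyle\sum_i[A_i]\cup(\xi_i)=0,\qquad [A_h]_K=0\ \text{ for all }h\in H.
\end{equation}
Indeed, the point survives a further twist by $h\otimes(u)$ over $K(u)$, where
$u$ is a variable. The twisted group is then split, and we apply \eqref{rost}
and take the residue at $u=0$.

In particular $Y^\Gamma\succ Z$, and Lemma~\ref{compare} gives a homomorphism
\[
\psi\colon\CH_0(Y^\Gamma)\longrightarrow\CH_0(Z)/\zz\,[E].
\]
Its target contains $\CHO(Z)$ and is killed by $p$, by \ref{classes}.
\end{ntt}

\begin{lem}
The map $\psi$ factors through $\Lambda$.
\end{lem}

\begin{proof}
Let $D$ be a test curve, with $H$, $C$ and $\xi$ as in \ref{setup}. Choose
$\gamma\in\Gamma\setminus H$. By \eqref{split}, the algebras $A_h$ with $h\in H$
split over $k(C)$, hence at all points of $C$. Moreover $[A_\gamma]\cup(\xi)=0$,
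so $\xi$ is a reduced norm from $A_\gamma$. Thus $\xi$ is the norm of a function
$\eta$ on a finite cover $C'\to C$ with $C'\succ Z$. In $\CH_0(Z)$ we get
\[
0=\sum_{c\in C}\ \sum_{c'\mapsto c}v_{c'}(\eta)\,[k(c')].
\]
If $k(c)$ splits $A_\gamma$, the inner sum equals $v_c(\xi)[k(c)]$. All ramified
points are of this kind, since they map to $Y^\Gamma$. If $k(c)$ does not split
$A_\gamma$, then $\CH_0(Z_{k(c)})\simeq\CH_0(\SB(A_\gamma)_{k(c)})$ is generated by
$[Ek(c)]$, by Panin's theorem. In that case the inner sum lies in $\zz\,[E]$.
Hence $\psi(\partial(D))=0$.
\end{proof}

\begin{ntt}
Take $0\neq z=\sum n_j[K_j]\in\CHO(Z)$. Each $K_j$ splits $R$, so $\Gamma$ lies in
a split maximal torus over $K_j$ and $Y^\Gamma(K_j)\ne\emptyset$. The class
$z'=\sum n_j[K_jF]\in\CHO(X)$ satisfies $\psi\Psi(z')=z$. So it is nonzero, and
it has order $p$ because $X(EF)\ne\emptyset$.

Let $G'\subset G$ be the connected centralizer of $\SL_1(B_o)$. By \ref{centr},
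it has type $\E_7$ and index $1$ if $p=2$, and type $\E_6$ and index $3$ if
$p=3$. It is split by $EF$ and by each $K_jF$. A field which splits $G'$ also
splits $B_o$, hence $G$. By Lemma~\ref{compare}, the same sum $z'$ has order $p$
on the variety of Borel subgroups of $G'$. This proves Theorem~\ref{borel}.
\end{ntt}

\section{Case $\E_6/P_2$}

Here we show that the bound on the index in Theorem~\ref{pos}(ii) is sharp.

\begin{thm}\label{nine}
There is a group $G$ of inner type $\E_6$ with $\ind G=9$ such that
$\CHO(X_2(G))$ has an element of order $3$.
\end{thm}

\begin{ntt}
Let $\zeta$ be a primitive cube root of unity, $P\in\SL_3$ a cyclic permutation
matrix, and $D=\mathrm{diag}(1,\zeta,\zeta^2)$. In the group of \ref{model} put
\[
\rho=(1,P,P^2),\qquad s_1=(\zeta,1,1),\qquad s_2=(D,D,D).
\]
The group $\cH=\langle\tau,\rho\rangle$ is the Heisenberg group of order $27$ and
exponent $3$. Let $\cH_1=\langle\rho,(P,P,P)\rangle$. Each of the commutators
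$[\tau,s_1]$ and $[\rho,s_2]$ generates the center
$\langle(1,\zeta,\zeta^2)\rangle$ of the simply connected group, while
$[\tau,s_2]=[\rho,s_1]=[s_1,s_2]=1$. So $\cH\times\mu_3^2$ maps to the adjoint
group.

Every finite group is the Galois group of an everywhere unramified extension of
number fields \cite{Fr}. Choose such an extension $L/k$ with group $\cH$; we may
assume that $\zeta\in k$. Let $M/k$ be its maximal abelian subextension,
$\Sigma=\Gal(M/k)\simeq\ff_3^2$, and $k_1=L^{\cH_1}$. Let $\cN\subset k^*$ be the
product of the norm groups of the four cubic subfields of $M$.
\end{ntt}

The next argument uses a reciprocity obstruction of the kind studied in
\cite{BLP}.

\begin{lem}\label{b}
There is $b\in k^*\setminus\cN$ which is a norm for every cubic subextension of
$L/k_1$.
\end{lem}

\begin{proof}
For $x\in k^*$ put
$\lambda(x)=\prod\mathrm{Fr}_{\mathfrak p}^{\,v_{\mathfrak p}(x)}\in\Sigma$, the
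product over the primes whose Frobenius lies in $\langle\tau\rangle$. Let $x$ be
a norm from $M^C$, where $|C|=3$. Then $3\mid v_{\mathfrak p}(x)$ whenever
$\mathrm{Fr}_{\mathfrak p}\notin C$. So $\lambda(x)=1$: term by term if
$C\ne\langle\tau\rangle$, and by Artin reciprocity if $C=\langle\tau\rangle$.
Thus $\lambda(\cN)=1$.

Choose primes $\mathfrak p_0,\mathfrak p_1$ with Frobenius $\tau,\tau\rho$, and a
prime $\mathfrak p_2$ such that $\mathfrak p_0\mathfrak p_1\mathfrak p_2=(b)$ is
principal. Then $\mathfrak p_2$ has Frobenius $\tau\rho^2$, so $\lambda(b)=\tau$
and $b\notin\cN$. The decomposition groups of the $\mathfrak p_i$ in $\cH$ have
order $3$ and meet $\cH_1$ trivially. So at each finite place of $k_1$, either
$b$ is a unit or $L/k_1$ splits completely. As $L/k_1$ is unramified, the Hasse
norm theorem applies.
\end{proof}

\begin{ntt}
Let $F=k((t_1))((t_2))$. Let $G$ be the twist of the split group by the torsor
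$(L,t_1,t_2)$ under $\cH\times\mu_3^2$, and $X=X_2(G)$. By the commutator
relations, the Tits algebra of $G$ is Brauer equivalent to the division algebra
\[
T=(a_1,t_1)\otimes(a_2,t_2),\qquad\text{where }\
k_1=k(a_1^{1/3}),\quad M=k_1(a_2^{1/3}).
\]
The twist of $\SL_3^3$ is $R_{Fk_1/F}\SL_1(B)$, where $B$ is a cyclic algebra
$(L^{\langle\rho\rangle}/k_1,t_2)$. The root lines in the summand
$3\otimes3\otimes3$ of $\g$ include a subvariety $R_{Fk_1/F}\SB(B)$ of $X$. So,
by Lemma~\ref{b}, $X$ has points over
\[
K=F(t_2^{1/3})\quad\text{and}\quad K'=F((bt_2)^{1/3}).
\]
We shall prove that $[K]\ne[K']$.
\end{ntt}

\begin{ntt}
Identify $M\otimes_k\bar k$ with the algebra of functions on $\Sigma$. Choose
coordinates on $\Sigma$ such that $\chi_i(x)=\zeta^{x_i}$ is the Kummer character
of $a_i$. The functions $\zeta^{m_0}\chi_1^{m_1}\chi_2^{m_2}$ form a Galois stable
group $\Aff$, which is an extension of $\mu_3^2$ by $\mu_3$. The connecting map
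sends $(b_1,b_2)\in H^1(k,\mu_3^2)$ to $\pm((a_1,b_1)+(a_2,b_2))$.

By Lemma~\ref{b}, $k_1$ splits $(a_2,b)$. So some pair $(b_1,b)$ lifts to
$H^1(k,\Aff)$. By Hilbert~90 there is $g\in(M\otimes\bar k)^*$ such that
\begin{equation}\label{g}
g^{-1}\cdot{}^\sigma g=\zeta^{m_0}\chi_1^{m_1}\chi_2^{m_2}\in\Aff,
\qquad \zeta^{m_2}=\sigma(b^{1/3})/b^{1/3}
\end{equation}
for all $\sigma\in\Gal(\bar k/k)$. Elements of $\Aff$ have product $1$ along each
affine line in $\Sigma$. Hence $\delta=\prod_xg(x)$ lies in $k^*$.
\end{ntt}

\begin{lem}\label{delta}
$\delta\notin\langle b\rangle\,k^{*3}\,N_{M/k}(M^*)$.
\end{lem}

\begin{proof}
For a nonzero linear form $\ell$ on $\Sigma$, the products
$w_\ell(i)=\prod_{\ell(x)=i}g(x)$ are the conjugates of an element of
$M^{\ker\ell}$ of norm $\delta$. In particular $\delta\in\cN$.

Suppose that the lemma is false. As $b\notin\cN$, we then have
$\delta\in k^{*3}N_{M/k}(M^*)$. Multiplying $g$ by an element of $M^*$ and by a
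cube root of an element of $k^*$ preserves the form of \eqref{g}. So we may
assume that $\delta=1$. By Hilbert~90, $w_\ell(i)=e_\ell(i+1)/e_\ell(i)$ for some
$e_\ell\in M^{\ker\ell}$. Writing $[i]\in\{0,1,2\}$ for the representative of
$i\in\ff_3$, we get
\[
\textstyle\prod_xg(x)^{[\ell(x)]}=w_\ell(1)\,w_\ell(2)^2=e_\ell(0)^3/N(e_\ell).
\]
Take the three forms $\ell_j=x_2+jx_1$ and put $f(x)=\frac13\sum_j[\ell_j(x)]$.
Then $f(x)=1$ if $x_1\ne0$, and $f(x)=[x_2]$ if $x_1=0$. The element
\[
\beta=\textstyle\prod_xg(x)^{f(x)}\big/\prod_je_{\ell_j}(0)
\]
satisfies $\beta^3\in\cN$. Modulo $3$ we have
$\sum f(x)\equiv\sum f(x)x_1\equiv0$ and $\sum f(x)x_2\equiv-1$. By \eqref{g},
$\beta b^{1/3}$ is therefore fixed by $\Gal(\bar k/M)$. So
$\beta^3b\in k^*\cap M^{*3}=k^{*3}\langle a_1,a_2\rangle\subset\cN$. This gives
$b\in\cN$, a contradiction.
\end{proof}

\begin{ntt}
We now define an invariant of zero cycles. Lifting the cocycle of $G$ to the
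simply connected group gives a $2$-cocycle $\gamma$ with values in $\mu_3$. A
\emph{twisted bundle} on an $F$-scheme $S$ is a vector bundle on $S_{\bar F}$
with a continuous family of semilinear operators satisfying
$u_\sigma u_{\sigma'}=\gamma(\sigma,\sigma')u_{\sigma\sigma'}$. The twisted spaces
over $F$ are the sums $U^{\oplus m}$, where $\dim U=9$ and $\mathrm{End}(U)=T$.
The representation $V$ is one of them.

If the rank of a twisted bundle is divisible by $3$, its determinant descends to
$S$. An \emph{orientation} is an isomorphism of this determinant with the cube of
a line bundle on $S$. Fix an orientation of $U$. Comparison with $U^{\oplus m}$
attaches to each oriented twisted space over $F$ an invariant in
$F^*/F^{*3}\Nrd(T^*)$, multiplicative in direct sums. Orientations push forward
along finite flat maps $f$, compatibly with base change and composition, through
the canonical isomorphism
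\[
\det f_*\cM\simeq N_f(\det\cM)\otimes(\det f_*\mathcal O)^{\otimes\,\mathrm{rk}\,\cM}.
\]

Let $\cM\subset V\otimes\mathcal O_X$ be the twisted bundle whose fiber at a root
line $\langle e\rangle$ is $eV$. It has rank $6$, and the sum of its weights is
three times the root. So $\det\cM\simeq\mathcal O(-1)^{\otimes3}$ over $\bar F$,
hence over $F$. Fix such an orientation. For a closed point $x\in X$, let
$\Delta(x)$ be the invariant of the push-forward of the fiber $\cM_x$ to $F$.
\end{ntt}

\begin{lem}
$\Delta$ defines a homomorphism $\CH_0(X)\to F^*/F^{*3}\Nrd(T^*)$.
\end{lem}

\begin{proof}
Let $C$ be a smooth projective curve mapping to $X$, and let
$f\colon C\to\mathbb P^1$ be finite. Finitely generated torsion free modules over
the polynomial ring $T[u]$ are free. So $f_*\cM$ is constant over $\mathbb A^1$.
Its orientation is constant too, since $F[u]^*=F^*$. Hence the fibers over $0$
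and $1$ have the same invariant.

A fiber of $f$ is a union of spectra of rings $F(c)[\epsilon]/(\epsilon^e)$. Over
such a ring an oriented twisted bundle is extended from $F(c)$, because
projective modules lift uniquely and units congruent to $1$ are cubes. So the two
invariants are the values of $\Delta$ on the images of the cycles $f^*[0]$ and
$f^*[1]$. The differences of such images generate rational equivalence.
\end{proof}

\begin{ntt}
Write $T=MF\langle j_1,j_2\rangle$, where $j_i^3=t_i$ and
$j_i\chi_i=\zeta\chi_ij_i$, while the other pairs among the $j_i$ and $\chi_i$
commute. By \eqref{g}, the element $j'=b^{1/3}gj_2g^{-1}$ is Galois invariant,
so it lies in $T$. We identify $K=F(j_2)$ and $K'=F(j')$.

The action of $K$ makes $U$ the push-forward of a $3$-dimensional twisted space
over $K$. The fiber of $\cM$ at a $K$-point is a sum of two copies of this space.
So, modulo $N_{K/F}(K^*)$, the element $\Delta[K]$ is the square of the invariant
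of $U$ with any orientation pushed forward from $K$. The same holds for $K'$.

Let $U_0,U_1,U_2$ be the eigenspaces of $j_2$ over $\bar F$. An orientation over
$K$ is given by a nonzero Galois invariant vector
$\eta=(\eta_i)\in\bigoplus\det U_i$. Its push-forward is
$\eta_0\wedge\eta_1\wedge\eta_2$. The elements $\zeta$ and $\chi_1$ act on each
$U_i$ with determinant $1$. The element $\chi_2$ permutes the $U_i$ cyclically,
and its action on $\bigoplus\det U_i$ commutes with the Galois group. It is thus
a semilinear automorphism of order $3$ of the one-dimensional $K$-space of
invariant vectors. By Hilbert~90 we can choose $\eta$ fixed by $\Aff$.

By \eqref{g}, $g\eta$ is then Galois invariant, so it is an orientation over
$K'$. The push-forwards of $\eta$ and $g\eta$ differ by $\det(g)=\delta$. Hence
$[K]=[K']$ would imply
\[
\delta^2\in F^{*3}\,\Nrd(T^*)\,N_{K/F}(K^*)\,N_{K'/F}(K'^*).
\]
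The leading coefficients of elements of these four groups lie in $k^{*3}$,
$N_{M/k}(M^*)$, $k^{*3}$ and $\langle b\rangle k^{*3}$ respectively. This
contradicts Lemma~\ref{delta}. So $[K]-[K']$ has order $3$, and
Theorem~\ref{nine} is proved.
\end{ntt}

\section{The remaining varieties}

We now deduce the theorem stated in the introduction.

\begin{ntt}
\emph{Existence.} In rows $1$ and $6$, by \ref{tits}, the anisotropic kernel of
$G$ over the function field of $X_\Theta(G)$ is trivial or of type $\D$. It is
split by an extension of $2$-power degree. So $X_\Theta(G)$ is $3$-equivalent to
the variety of Borel subgroups. In row $3$ with $\ind G=1$, and in row $5$ with
$\Theta\not\subset\{1,6,7,8\}$, the function field itself splits $G$. All these
cases follow from Theorem~\ref{borel} and Lemma~\ref{compare}.

Row $4$ and the rest of row $5$ are Theorem~\ref{small}. Row $2$ follows from
Theorem~\ref{nine}, since $X_2$, $X_4$ and $X_{2,4}$ have points over the same
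fields.
\end{ntt}

\begin{ntt}
\emph{Vanishing: reductions.} If $\mathrm{char}\,k>0$, choose a complete discrete
valuation ring with residue field $k$ and fraction field $K$ of characteristic
$0$. The group $G$ lifts to this ring. Its generic fiber $G_K$ is of inner type
and has the same index. Every closed point of $X_\Theta(G)$ lifts to a finite
flat subscheme, by lifting a regular system of parameters. So the specialization
map $\CH_0(X_\Theta(G_K))\to\CH_0(X_\Theta(G))$ is surjective. It preserves
degrees, so it is also surjective on the $p$-primary parts of $\CHO$.

We may therefore assume that $\mathrm{char}\,k=0$ and, by \ref{classes}, that
$k$ is prime-to-$p$ closed. Then $G$ is split if $p>5$, or if $p=5$ and the type
is not $\E_8$ \cite{Ti92}. Note also that the fixed points of a maximal torus
give zero cycles of degree $27$ on $X_1$ in type $\E_6$, and of degree $56$ on
$X_7$ in type $\E_7$.
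\end{ntt}

\begin{ntt}
\emph{Types $\mathrm G_2$, $\mathrm F_4$ and $\E_6$.} In type $\mathrm G_2$ every
$X_\Theta$ has points over the same fields as a quadric, and we use \cite{Sw}.
Type $\mathrm F_4$ is covered by \cite{PSZ}. So is type $\E_6$ with $\ind G=1$,
which is automatic if $p\ne3$. The remaining case $p=3$, $\ind G=3$,
$\Theta\subset\{2,4\}$ follows from Theorem~\ref{pos}(ii).
\end{ntt}

\begin{ntt}
\emph{Type $\E_7$.} If $p=3$, then $\ind G=1$ and $X_7(G)$ has a $k$-point. The
semisimple part $G'$ of a corresponding Levi subgroup has inner type $\E_6$ and
index $1$. The varieties $X_\Theta(G)$ and $X_{\Theta\setminus\{7\}}(G')$ have
points over the same fields, so \cite{PSZ} applies.

Let $p=2$, $\ind G=1$ and $\Theta\subset\{1,6,7\}$. If $\Theta=\{1\}$, use
Theorem~\ref{pos}(i). Otherwise $X_\Theta(G)$ is $2$-equivalent to $X_7(G)$, by
\ref{tits} and the cycle of degree $27$, and \cite{PSZ} applies again.
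\end{ntt}

\begin{ntt}
\emph{Type $\E_8$.} If $p=3$ and $\Theta\subset\{7,8\}$, then $X_\Theta(G)$ is
$3$-equivalent to $X_8(G)$, by \ref{tits} and the cycle of degree $56$. So
Theorem~\ref{pos}(iii) applies.

Let $p=5$ and let $G$ be nonsplit. By Chernousov's theorem (\cite{Ch}, see also
\cite{Ga}), $r(G)$ is a nonzero symbol modulo $5$, which vanishes over a field
$K$ if and only if $G$ splits over an extension of $K$ of degree prime to $5$.
An isotropic group of type $\E_8$ splits over such an extension. Hence
$X_\Theta(G)$ is $5$-equivalent to a standard norm variety $N$ of this symbol. By
\cite[Theorem~1.2]{KM}, the degree map on $\CH_0(N)\otimes\zz_{(5)}$ is
injective. Lemma~\ref{compare}(b) completes the proof.
\end{ntt}

\end{document}
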